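\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand\G{\Gamma}
\newcommand\La{\Lambda}
\newcommand\eps{\varepsilon}
\newcommand\cC{\mathcal C}
\newcommand\cD{\mathcal D}
\newcommand\cK{\mathcal K}
\newcommand\fld{\mathbb F}
\DeclareMathOperator{\GQ}{GQ}
\DeclareMathOperator{\pg}{pg}

\title{Pseudo-geometric strongly regular graphs\\ at Higman's bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study strongly regular graphs with the parameters of a generalized quadrangle of order $(s,t)$, where $s$ is close to or larger than $t^2$. We show that Higman's inequality holds asymptotically for these graphs: $s\le t^2+O(t^{2-c})$ for some $c>0$. At the bound, we show that almost all edges lie in cliques of almost the size of a line. This is an approximate dual of the theorem of Cameron, Goethals, and Seidel on order $(q,q^2)$, whose exact dual is false. More generally, we find the asymptotically best possible form of Bose's theorem: a primitive strongly regular graph with smallest eigenvalue $-m$ and $\lambda\ge(1+o(1))\,m\max\{m,\mu\}$ is geometric. We also construct a non-geometric strongly regular graph with parameters $(297,40,7,5)$, which settles the smallest case of a question of Van Dam and Guo.
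\end{abstract}

\section{Introduction}

We study \textsl{pseudo-generalized quadrangles} of order $(s,t)$, that is, strongly regular graphs with the parameters of the collinearity graph of a $\GQ(s,t)$, when $s$ is about $t^2$ or larger. We show that $s\le t^2+O(t^{2-c})$, and that for $s\ge(1-t^{-c})t^2$ almost all edges lie in cliques of size $(1-o(1))s$. The first result is a special case of an asymptotically best possible condition for a strongly regular graph to be geometric. We also give a non-geometric graph of order $(8,4)$.

Bose \cite{Bose} raised the problem of when a graph with the parameters of a partial geometry must come from one. For generalized quadrangles, this problem is tied to Higman's inequalities $t\le s^2$ and $s\le t^2$ \cite{Higman}. The first is a Krein condition, so it holds for pseudo-generalized quadrangles too, and Cameron, Goethals, and Seidel \cite{CGS} showed that equality forces the graph to be geometric. The second follows by passing to the dual quadrangle, which a graph does not have. It fails for the Cameron graph, of order $(10,2)$. The characterization of equality also fails: using regular points, Van Dam and Guo \cite{vDG} constructed a non-geometric graph of order $(q^2,q)$ for every prime power $q$. Our results show that both dual statements are nevertheless asymptotically true.

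Let $-m$ be the smallest eigenvalue of a primitive strongly regular graph with parameters $(\nu,k,\lambda,\mu)$. By the work of Bruck \cite{Bruck}, Bose \cite{Bose}, and Neumaier \cite{Neu}, the graph is geometric if $\lambda$ exceeds roughly $\frac12m^2\mu$. Metsch \cite{Metsch} showed how to find the lines when $\lambda$ is only of order $m\mu$; see also Babai and Wilmes \cite{BW}. Building on such arguments, Guo, Koolen, Markowsky, and Park \cite{GKMP} proved that $s\le t\lfloor\frac83t+1\rfloor$ for pseudo-generalized quadrangles with $t\ge2$. Recently, Koolen, Lv, Markowsky, and Park \cite{KLMP} obtained a threshold of about $\frac83m\mu$ in general. These proofs bound the size of a claw by inclusion-exclusion in one neighbourhood, which needs $\lambda$ to be at least about $2m\mu$.

The graphs of Van Dam and Guo have $\lambda\approx m\mu$, and their large cliques are only slightly smaller than a line. This suggested to us that large cliques might always have nearly the size of a line. We prove this by a global argument, in a range that extends below $m\mu$ by a power of $m$. A forbidden interval for the size of a maximal clique was obtained earlier, for $\mu>m(m-1)$, by Greaves, Koolen, and Park \cite{GKP}; pseudo-generalized quadrangles have $\mu=m$. At $s=t^2$ we must also exclude graphs with very few induced quadrangles. Graphs with none were studied by Terwilliger \cite{Ter}; see \cite[\S1.16]{BCN}. From that theory we borrow the observation that two adjacent vertices have nested neighbourhoods in any clique.

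The paper is set up as follows. Section \ref{sec:prelim} contains definitions and some elementary tools. In Section \ref{sec:gap}, we prove the gap in the sizes of maximal cliques, in Theorem \ref{thm:gap}. In Section \ref{sec:bose}, we deduce the condition for being geometric, in Theorem \ref{thm:bose}, and the asymptotic Higman inequality, in Corollary \ref{cor:higman}. In Section \ref{sec:bound}, we treat graphs at the bound and prove Theorem \ref{thm:stable}. In Section \ref{sec:example}, we construct the graph of order $(8,4)$. We close in Section \ref{sec:end} with parameter sets that are now ruled out and with the questions that we leave open, among them the exact inequality $s\le t^2$.

\section{Preliminaries}\label{sec:prelim}

Throughout, $\G$ is a primitive strongly regular graph with parameters $(\nu,k,\lambda,\mu)$, adjacency matrix $A$, and eigenvalues $k>\theta>-m$. We write $\G(a)$ for the set of neighbours of $a$. Since $\theta=\lambda-\mu+m$ and $k=\theta m+\mu$, we have
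\begin{equation}\label{eq:k}
k\le m(\lambda+m),\qquad k-\lambda-1=(m-1)(\theta+1).
\end{equation}
We put $h=\max\{m,\mu\}$. Two non-adjacent vertices have at most $h$ common neighbours. Thus a vertex outside a maximal clique has at most $h$ neighbours in it, and two maximal cliques share at most $h$ vertices.

A \textsl{partial geometry} $\pg(s,t,\alpha)$ is a partial linear space with $s+1$ points on each line and $t+1$ lines on each point, in which a point off a line is collinear with exactly $\alpha$ of its points. Its collinearity graph has $k=s(t+1)$, $\lambda=s-1+t(\alpha-1)$, $\mu=\alpha(t+1)$, and $m=t+1$. Such a graph is called \textsl{geometric}, and any strongly regular graph with these parameters is called \textsl{pseudo-geometric}. A $\GQ(s,t)$ is a $\pg(s,t,1)$; in this case $\nu=(s+1)(st+1)$ and $h=t+1$.

We use the following known results; see \cite{BvM,PT} for background.
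\begin{enumerate}[(i)]
\item (Delsarte) A clique has at most $1+k/m$ vertices. In case of equality it is called a \textsl{Delsarte clique}; its characteristic vector is then orthogonal to the eigenspace of $-m$, and every vertex outside it has $\mu/m$ neighbours in it.
\item If $\lambda\ne\mu-1$, then $m$ is an integer, and $\mu\le m^3(2m-3)$ by Neumaier \cite[Theorem 3.1]{Neu}.
\item (Higman \cite{Higman}) A $\GQ(s,t)$ with $t>1$ has $s\le t^2$.
\end{enumerate}

For an edge $ab$, let $\La(ab)$ be the graph induced on the common neighbours of $a$ and $b$, and let $e(ab)$ be its number of edges. Let $Q(ab)$ be the number of induced quadrangles on the edge $ab$. There are $(k-\lambda-1)(\mu-1)$ quadrangles $a,b,y,z$ with $z\not\sim b$, and $y\sim a$ in $\lambda(\lambda-1)-2e(ab)$ of them. Hence
\begin{equation}\label{eq:Q}
Q(ab)=(k-\lambda-1)(\mu-1)-\lambda(\lambda-1)+2e(ab).
\end{equation}

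The next three lemmas are elementary. The last two are versions of the classical claw argument \cite{Bose,Metsch}. Sums over $y\sim z$ run over ordered pairs.

\begin{lemma}\label{lem:psd}
For a vertex $a$ and real weights $g_y$, $y\in\G(a)$, we have
\[\sum_{y\sim z}g_yg_z\ \ge\ \frac1m\Bigl(\sum_y g_y\Bigr)^2-m\sum_y g_y^2 .\]
\end{lemma}
\begin{proof}
Apply the Cauchy--Schwarz inequality for the positive semidefinite matrix $A+mI$ to $g$ and the unit vector at $a$.
\end{proof}

\begin{lemma}\label{lem:pack}
Consider subsets of size at least $d$ of a set of size at most $N$, any two of which share at most $d^2/(2N)$ elements. Then there are at most $2N/d$ of them.
\end{lemma}
\begin{proof}
Otherwise the union of $j=\lfloor 2N/d\rfloor+1$ of them has size at least $jd-\binom j2\frac{d^2}{2N}\ge jd/2>N$.
\end{proof}

\begin{lemma}\label{lem:dense}
An induced subgraph of $\G$ with at most $N$ vertices and at least $dN$ edges, where $h\le d^2/(4N)$, contains a clique of size at least $d/2$.
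\end{lemma}
\begin{proof}
Pass to an induced subgraph of minimum degree at least $d$, and let $z_1,\dots,z_j$ be a largest coclique in it. Lemma \ref{lem:pack}, applied to their neighbourhoods, gives $j\le 2N/d$. The neighbours of $z_1$ that are adjacent to no other $z_i$ form a clique, since otherwise there would be a larger coclique. There are at least $d-jh\ge d/2$ of them.
\end{proof}

\section{Cliques of intermediate size}\label{sec:gap}

In this section, we show that a maximal clique is either small or has almost $\lambda$ vertices. The idea is that a clique of intermediate size shares many edges with other such cliques, and that this forces the number of these cliques to grow beyond what $\G$ can hold.

Let $\beta>0$ be a sufficiently small absolute constant, and put $\gamma=8^{-100}\beta$ and $\eps=m^{-\gamma}$. In this section and the next, we assume that $m$ is sufficiently large and that
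\begin{equation}\label{eq:hyp}
\lambda\ge\eps mh.
\end{equation}
Then $\lambda>h$, $k\le2m\lambda$, $m$ is an integer, and $h\le 2m^4$.

Let $\cC(\xi)$ be the set of maximal cliques $C$ with $\xi\lambda\le|C|\le(1-\xi)\lambda$. In the three lemmas below we assume that $m^{-\beta}\le\xi\le\eps$ and that $\cC(\xi)$ is non-empty. So $\lambda\ge\xi mh$, and $\xi$ is smaller than any constant that occurs. We write $f\lesssim g$ if $f\le\xi^{-K}g$ for an absolute constant $K$. We take $\beta$ so small that $\xi^{-K}<m^{1/8}$ for the finitely many $K$ that we meet.

\subsection{Edges in two cliques}

For a maximal clique $C$ and a vertex $y\notin C$, put $T_y=\G(y)\cap C$ and $e_y=|T_y|\le h$. For $a\in C\in\cC(\xi)$, counting the common neighbours of $a$ and the other vertices of $C$ gives
\begin{equation}\label{eq:F}
F_a:=\sum_{y\in\G(a)\setminus C}e_y\ \ge\ (|C|-1)(\lambda+2-|C|)\ \ge\ \xi\lambda^2/4 .
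\end{equation}

\begin{lemma}\label{lem:basic}
We have $\lambda\le8mh/\xi$. Each edge lies in at most $4/\xi^8$ members of $\cC(\xi^8)$, and each vertex lies in at most $m/\xi^{17}$ of them.
\end{lemma}
\begin{proof}
The first claim follows from \eqref{eq:F} and $F_a\le kh\le 2m\lambda h$. The cliques on an edge lie in a set of size $\lambda+2\le2\lambda$ and pairwise share at most $h\le\xi^{16}\lambda/4$ vertices, so Lemma \ref{lem:pack} gives the second claim. A vertex therefore lies in at most $4k\xi^{-8}/(\xi^8\lambda-1)\le m/\xi^{17}$ members.
\end{proof}

\begin{lemma}\label{lem:partner}
Let $C\in\cC(\xi)$. At least $\xi^8|C|^2$ ordered pairs of distinct vertices of $C$ lie in a member of $\cC(\xi^8)$ other than $C$.
\end{lemma}
\begin{proof}
Define $S_i=\sum_{y\sim z}e_ye_z|T_y\cap T_z|^i$, where $y,z\notin C$ and $0^0=1$. By \eqref{eq:F} we have $F_a\ge\xi^3m^2h^2/4\ge2m^2h$. Lemma \ref{lem:psd}, with the weights $e_y$ on $\G(a)\setminus C$, thus shows that the adjacent pairs in this set have $\sum e_ye_z\ge F_a^2/m-mhF_a\ge F_a^2/(2m)$. Summing over $a\in C$ gives
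\[S_1\ge|C|\,\xi^2\lambda^4/(32m).\]
For fixed $y$, the sum of $e_z$ over its neighbours $z\notin C$ is at most
\[\sum_{a\in C}|\G(a)\cap\G(y)|\le e_y\lambda+|C|h\le2h\lambda .\]
Also $\sum_ye_y\le|C|k$. Hence $S_0\le4|C|mh\lambda^2$, and $S_1/S_0\ge\xi^4h/128\ge2$. By Cauchy--Schwarz, $S_2\ge S_1^2/S_0\ge2S_1$, so $S_2-S_1\ge S_1^2/(2S_0)$. Since $e_ye_z\le h^2$, we obtain
\[\sum_{y\sim z}|T_y\cap T_z|\,(|T_y\cap T_z|-1)\ \ge\ \frac{|C|\,\xi^4\lambda^6}{2^{13}m^3h^3}\ \ge\ \frac{\xi^7|C|^2\lambda^2}{2^{13}}\ \ge\ 8\xi^8|C|^2\lambda^2 .\]
The left side is the sum, over ordered pairs $(a,b)$ in $C$, of twice the number of edges of $\La(ab)\setminus C$. Each term is at most $\lambda^2$. So for at least $\xi^8|C|^2$ pairs, $\La(ab)\setminus C$ has at least $2\xi^8\lambda^2$ edges.

By Lemma \ref{lem:dense}, such a graph contains a clique of size at least $\xi^8\lambda$. Add $a$ and $b$ and extend to a maximal clique $D\ne C$. As $|C\cup D|\le\lambda+2$, we have $|D|\le\lambda+2-|C|+h\le(1-\xi^8)\lambda$.
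\end{proof}

\subsection{A gap in the sizes of maximal cliques}

\begin{lemma}\label{lem:growth}
We have $|\cC(\xi^8)|>m^{1/4}|\cC(\xi)|$.
\end{lemma}
\begin{proof}
Write $\cC=\cC(\xi)$ and $\cD=\cC(\xi^8)\supseteq\cC$, and suppose that $|\cD|\le m^{1/4}|\cC|$. By Lemma \ref{lem:basic}, $mh\lesssim\lambda\lesssim mh$, and each edge lies in $\lesssim1$ members of $\cD$.

Put $\ell=\xi^{28}h$, and call two distinct cliques \textsl{linked} if they share at least $\ell$ vertices. Call a pair $(a,C)$ with $a\in C\in\cC$ \textsl{rich} if at least $\xi^8|C|/2$ edges of $C$ at $a$ lie in another member of $\cD$. By Lemma \ref{lem:partner}, each $C\in\cC$ is in at least $\xi^8|C|/2$ rich pairs. For a rich pair, the other members $D$ of $\cD$ through $a$ satisfy $\sum_D|C\cap D|\ge\xi^{10}mh/2$. Those not linked to $C$ contribute at most $\xi^{11}mh$, and each term is at most $h$. So $C$ is linked to $\gtrsim m$ members of $\cD$ through $a$.

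Let $p_a$ be the number of rich pairs $(a,C)$. Then $\sum_ap_a\gtrsim\lambda|\cC|$. A vertex with $p_a>0$ lies in $\gtrsim m$ members of $\cD$, so there are $\lesssim\lambda|\cD|/m\le\lambda|\cC|m^{-3/4}$ such vertices. The average of the non-zero $p_a$ is therefore $\gtrsim m^{3/4}$. Let $U$ be the set of vertices for which $p_a$ is at least half this average. Then
\begin{equation}\label{eq:pa}
\sum_{a\in U}p_a^2\gtrsim m^{3/4}\lambda|\cC|.
\end{equation}

Fix $a\in U$. Consider the bipartite graph of links between the $p_a$ cliques $C$ with $(a,C)$ rich and the $\lesssim m$ members of $\cD$ through $a$. It has $\gtrsim p_am$ edges. By two applications of Cauchy--Schwarz, a bipartite graph with parts of sizes $p,r$ and $f$ edges has at least $f^4/(pr)^2$ closed walks of length four starting in the first part. So we find $\gtrsim p_a^2m^2$ closed walks $C,D,C',D'$.

For each of these, choose $u\in C\cap D'$ and $y\in C'\cap D$, both different from $a$. This gives $\gtrsim p_a^2m^2h^2\gtrsim p_a^2\lambda^2$ tuples. Of these, $\lesssim p_a\lambda^2$ have $u=y$ or $u\sim y$: choose $C$, then $u\in C$, then $y\in\La(au)\cup\{u\}$, and then the other three cliques on the edges $au$ and $ay$. As $p_a\gtrsim m^{3/4}$, there remain $\gtrsim p_a^2\lambda^2$ tuples with $u$ and $y$ distinct and non-adjacent. In such a tuple, $y$ lies in neither $C$ nor $D'$, and is adjacent to all of $C\cap D$ and of $C'\cap D'$.

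Call $(C,D',u,y)$ \textsl{admissible} if $C\in\cC$, $D'\in\cD\setminus\{C\}$, $u\in C\cap D'$, and $y$ is a vertex at distance two from $u$ with at least $\ell$ neighbours in each of $C$ and $D'$. Give it the weight $n=|C\cap D'\cap\G(y)|$. Each remaining tuple gives an admissible quadruple and a vertex $a$ counted by its weight, and these determine $C'$ and $D$ in $\lesssim1$ ways. By \eqref{eq:pa},
\begin{equation}\label{eq:lower}
\sum n\gtrsim m^{3/4}\lambda^3|\cC|,
\end{equation}
where the sum is over all admissible quadruples.

We now bound this sum from above. Given $C$, there are at most $\lambda$ choices for $u$, and at most $|C|k/\ell\lesssim\lambda^2m/h$ for $y$. The clique $D'$ must contain $\ell$ of the at most $h$ common neighbours $b$ of $u$ and $y$. Each edge $ub$ is in $\lesssim1$ members of $\cD$, so there are $\lesssim1$ choices for $D'$. Thus the number $q$ of admissible quadruples satisfies $q\lesssim\lambda^3|\cC|m/h$.

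Next, $\sum n(n-1)\lesssim\lambda^3h|\cC|$. Indeed, choose $C$, two vertices $a,a'\in C$, a clique $D'\neq C$ on the edge $aa'$, a vertex $u\in C\cap D'$, and a vertex $y\in\La(aa')$. By Cauchy--Schwarz and $h\ge m$,
\[\sum n\ \le\ q+\Bigl(q\sum n(n-1)\Bigr)^{1/2}\ \lesssim\ m^{1/2}\lambda^3|\cC| .\]
With \eqref{eq:lower} this gives $m^{1/4}\lesssim1$, a contradiction.
\end{proof}

Iterating this lemma gives the main result of the section.

\begin{theorem}\label{thm:gap}
Let $m$ be sufficiently large, $\eps=m^{-\gamma}$, and $\lambda\ge\eps m\max\{m,\mu\}$. Then every maximal clique of $\G$ has fewer than $\eps\lambda$ or more than $(1-\eps)\lambda$ vertices.
\end{theorem}
\begin{proof}
Suppose that $\cC(\eps)$ is non-empty. By Lemma \ref{lem:basic}, $\lambda\le m^6$. So $k\le2m^7$, and since $\nu\le1+k^2$, the graph has at most $m^{22}$ edges. Put $\xi_i=\eps^{8^i}$; then $\xi_i\ge m^{-\beta}$ for $i\le100$. Lemma \ref{lem:growth} gives $|\cC(\xi_{100})|>m^{25}$. But by Lemma \ref{lem:basic}, each edge lies in at most $4m^\beta$ of these cliques.
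\end{proof}

\section{Bose's problem and Higman's inequality}\label{sec:bose}

We keep assumption \eqref{eq:hyp}. A \textsl{line} is a maximal clique with more than $(1-\eps)\lambda$ vertices. Two lines cannot share an edge, as their union would have more than $\lambda+2$ vertices. We call an edge \textsl{sparse} if it lies in no line.

\begin{lemma}\label{lem:sparse}
If $ab$ is sparse, then $e(ab)<2\eps\lambda^2$.
\end{lemma}
\begin{proof}
Otherwise, by Lemma \ref{lem:dense}, $ab$ lies in a clique of size at least $\eps\lambda$. By Theorem \ref{thm:gap}, this clique extends to a line.
\end{proof}

The next proof is a variation on a rank argument in \cite{GKMP}.

\begin{lemma}\label{lem:rank}
If $\G$ has no sparse edge, then it is geometric.
\end{lemma}
\begin{proof}
Let $r_a$ be the number of lines on the vertex $a$. Then $r_a\le2k/\lambda\le4m$. By the Delsarte bound, $r_a\ge m$, with equality if and only if all lines on $a$ are Delsarte cliques. Suppose that $S=\{a:r_a>m\}$ is non-empty. The lines that are not Delsarte cliques are contained in $S$, so there are at most $8m|S|/\lambda<|S|/2$ of them.

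Let $N$ be the vertex-line incidence matrix. Then $NN^\top=A+mI+\Delta$, where $\Delta$ is diagonal with entries $r_a-m$. Let $E$ be the orthogonal projection onto the eigenspace of $-m$, of dimension $g$, say. Then $\Delta E=N(N^\top E)$, and the rows of $N^\top E$ that belong to Delsarte cliques vanish. So $\Delta E$ has rank less than $|S|/2$.

On the other hand, its rank is at least that of the principal submatrix of $E$ on $S$. This submatrix has eigenvalues in $[0,1]$ and trace $|S|g/\nu$. From $k+(\nu-1-g)\theta=gm$, $k>m$, and $\theta>m$, we get $g>\nu/2$, a contradiction.

Thus each vertex is on $m$ lines and each line is a Delsarte clique. The vertices and lines form a $\pg(k/m,m-1,\mu/m)$.
\end{proof}

These lemmas lead to our general result, with $c=\gamma/2$.

\begin{theorem}\label{thm:bose}
There are constants $c>0$ and $m_0$ such that every primitive strongly regular graph with smallest eigenvalue $-m\le-m_0$ and
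\[\lambda\ge(1+m^{-c})\,m\max\{m,\mu\}\]
is geometric.
\end{theorem}
\begin{proof}
We have $\lambda\ge(1+8\eps)mh\ge m^2$, so \eqref{eq:k} gives $k-\lambda-1\le(m-1)(\lambda+m)\le m\lambda$. Since $Q(ab)\ge0$, it follows from \eqref{eq:Q} that
\[2e(ab)\ge\lambda(\lambda-1)-m\lambda(h-1)\ge\lambda(\lambda-mh)\ge4\eps\lambda^2\]
for every edge $ab$. Now apply Lemmas \ref{lem:sparse} and \ref{lem:rank}.
\end{proof}

In particular, a graph with the parameters of a $\pg(s,t,\alpha)$ is geometric if $s\ge(1+o(1))\alpha t^2$, uniformly in $\alpha$. For $\alpha=1$, Higman's inequality shows that no such graph exists.

\begin{corollary}\label{cor:higman}
For sufficiently large $t$, a pseudo-generalized quadrangle of order $(s,t)$ satisfies $s-1<(t+1)^2+(t+1)^{2-c}$. Thus $s\le t^2+O(t^{2-c})$.
\end{corollary}

The leading term is best possible in both results. The Hermitian quadrangle $H(3,q^2)$ has $s=t^2$, and its non-geometric cospectral mate from \cite{vDG} has $\lambda=q^2-1$ and $m=\mu=q+1$.

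\section{Pseudo-generalized quadrangles at the bound}\label{sec:bound}

We now let $\G$ be a pseudo-generalized quadrangle of order $(s,t)$, with $t$ sufficiently large and $s\ge(1-\eps)t^2$. By Corollary \ref{cor:higman}, $s\le2t^2$. So, up to constant factors, $\lambda$, $k$, and $\nu$ equal $t^2$, $t^3$, and $t^5$, and $\G$ has $t^8$ edges and $t^{10}$ triangles. Assumption \eqref{eq:hyp} holds, but sparse edges can now occur. We will show that they are rare.

\subsection{Two kinds of edges}

By \eqref{eq:Q} and Lemma \ref{lem:sparse}, a sparse edge satisfies
\begin{equation}\label{eq:Qsparse}
Q(ab)=st^2-(s-1)(s-2)+2e(ab)=O(\eps t^4).
\end{equation}

\begin{lemma}\label{lem:dich}
Either the proportion of sparse edges is $O(\eps)$, or the proportion of edges in lines is $O(\eps)$.
\end{lemma}
\begin{proof}
Fix a vertex $x$. Let $W$ be the set of its neighbours along sparse edges, and let $Y=\G(x)\setminus W$. Two non-adjacent vertices $a,z\in\G(x)$ have at most $t$ common neighbours in $\G(x)$, and the shortfalls, summed over $z$, add up to $Q(xa)$. By \eqref{eq:Qsparse}, there are therefore at least $|W|\,(t(|Y|-s)-O(\eps t^4))$ paths of length two from $W$ to $Y$ in $\G(x)$.

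Each of these paths uses an edge between $W$ and $Y$. A vertex of $Y$ has at most $\eps\lambda+2$ neighbours in $\G(x)$ outside its line through $x$. So there are $O(\eps t^5)$ such edges, and each is in at most $2s$ paths. It follows that $|W||Y|=O(\eps k^2)$, so one of $W$ and $Y$ has size $O(\eps k)$.

Let $X$ be the set of vertices $x$ with $|W|>k/2$. By the above, $O(\eps\nu k)$ edges leave $X$. The standard eigenvalue bound says that at least $(k-\theta)|X|(\nu-|X|)/\nu$ edges leave $X$. Hence $X$ or its complement has size $O(\eps\nu)$, and the claim follows.
\end{proof}

Every edge has $Q(ab)=O(t^4)$ and $e(ab)=O(t^4)$. So in the second case of the lemma,
\begin{equation}\label{eq:few}
\G\text{ has }O(t^{12-\gamma})\text{ induced quadrangles and }O(t^{12-\gamma})\text{ cliques of size }4.
\end{equation}
We assume \eqref{eq:few} in Lemmas \ref{lem:cover}--\ref{lem:paths} and work towards a contradiction. From here on, $\eta>0$ is any fixed number that is sufficiently small compared to $\gamma$. We write $f\lesssim g$ if $f\le t^{K\eta}g$, for an absolute constant $K$ and all large $t$.

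\subsection{Large cliques from few quadrangles}

\begin{lemma}\label{lem:cover}
Let $F$ be a set of at least $t^{10-\eta}$ ordered triangles, each with at most $t^{3/2+\eta}$ common neighbours. Then some member of $F$ lies in a clique of size $\gtrsim t^{3/2}$.
\end{lemma}
\begin{proof}
For $x,y$ at distance two and $z\in\G(x)$, let $T_z$ be the set of common neighbours $a$ of $x$ and $y$ with $(x,a,z)\in F$. Summing over $x,y,z$, we have $\sum|T_z|=st|F|\gtrsim t^{13}$. Choose a power $\tau$ of $2$ such that the terms with $\tau\le|T_z|<2\tau$ still sum to $\gtrsim t^{13}$. Put $g_z=|T_z|$ for these terms and $g_z=0$ otherwise.

Given $(x,a,z)\in F$, there are $\lesssim t^{3/2}s+s(t+1)$ ways to choose another common neighbour $a'$ of $x$ and $z$ and a common neighbour $y$ of $a$ and $a'$; the two terms correspond to $a'\sim a$ and $a'\not\sim a$. So $\sum|T_z|(|T_z|-1)\lesssim t^{27/2}$, and hence $\tau\lesssim t^{1/2}$.

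Apply Lemma \ref{lem:psd} at $x$ and sum over the $O(t^{10})$ pairs $(x,y)$. By Cauchy--Schwarz, the first term on the right sums to $\gtrsim t^{15}$. The second sums to $\lesssim t^{29/2}$. Thus
\begin{equation}\label{eq:gg}
\sum_{x,y}\sum_{z\sim z'}g_zg_{z'}\gtrsim t^{15}.
\end{equation}

For a quadruple $(x,y,z,z')$ with a non-zero term in \eqref{eq:gg}, let $n$ be the number of $a\in T_z$ that are equal or adjacent to $z'$. Define $n'$ with $z$ and $z'$ interchanged. We claim that $\sum(g_z-n)(g_{z'}-n')=O(t^{15-\gamma})$. This sum counts choices of $a\in T_z$ at distance two from $z'$ and $a'\in T_{z'}$ at distance two from $z$; note that $a\ne a'$. If $a\sim a'$, then $a,z,z',a'$ is an induced quadrangle, which leaves at most $t+1$ choices for $x$ and $s$ for $y$. If $a\not\sim a'$, then $x,a,y,a'$ is an induced quadrangle, which leaves at most $s$ choices for $z$ and $t+1$ for $z'$. So the claim follows from \eqref{eq:few}.

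Quadruples with $n<g_z/2$ and $n'<g_{z'}/2$ thus contribute only $O(t^{15-\gamma})$ to \eqref{eq:gg}. By symmetry, $\gtrsim t^{15}/\tau^2$ quadruples have $n\ge\tau/2$. On the other hand, $\sum n\le|F|(t^{3/2+\eta}+1)st\lesssim t^{29/2}$. So $\tau\gtrsim t^{1/2}$, and in particular $\tau$ is large.

It follows that there are $\gtrsim t^{15}$ tuples $(x,y,z,z',a,b)$ in which $a,b\in T_z$ are distinct and both adjacent to $z'$. Only $O(t^{14-\gamma})$ of them have $a\not\sim b$, because then $x,a,y,b$ is an induced quadrangle and $z,z'$ are common neighbours of $a$ and $b$. In the others, $y$ is one of at most $s$ vertices of $\La(ab)$, and $bz'$ is an edge among the common neighbours of the triangle $(x,a,z)\in F$. So some member of $F$ has $\gtrsim t^3$ edges among its at most $t^{3/2+\eta}$ common neighbours. Lemma \ref{lem:dense} finishes the proof.
\end{proof}

\subsection{The common neighbours of an edge}

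We call $\La=\La(ab)$ \textsl{typical} if
\begin{enumerate}[(i)]
\item it has at most $t^{4-\gamma/2}$ edges;
\item there are at most $t^{5-\gamma/2}$ triples $(x,u,y)$ in which $x,y\in\La$ are at distance two and $u\notin\La\cup\{a,b\}$ is a common neighbour of $x$ and $y$; and
\item it contains at most $t^{6-\gamma/2}$ induced quadrangles.
\end{enumerate}
Summed over all edges $ab$, these three numbers are $O(t^{12-\gamma})$, $O(t^{13-\gamma})$, and $O(t^{14-\gamma})$ by \eqref{eq:few}. For (ii), note that $x,u,y$ form an induced quadrangle with $a$ or $b$. So $\La(ab)$ is typical for almost all edges.

We now work inside a typical $\La$. Degrees, paths, and maximal cliques refer to $\La$. Non-adjacent vertices have at most $t-1$ common neighbours in $\La$. Hence a vertex outside a maximal clique has at most $t$ neighbours in it, and two maximal cliques share at most $t$ vertices.

\begin{lemma}\label{lem:three}
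Let $V\subseteq\La$ have at least $t^{2-\gamma/8}$ vertices. For $x\in V$, let $C(x)$ be a maximal clique of size at least $t^{5/4}$ containing $x$. Then there are at least $t|V|^2/1000$ induced paths $(x,u,y)$ with $x,y\in V$ and $u\notin C(y)$.
\end{lemma}
\begin{proof}
Suppose not. Then fewer than $|V|^2/40$ ordered pairs $(x,y)$ have more than $0.04t$ such paths, and the same holds with $C(x)$ in place of $C(y)$. By (i) and (ii), all but $o(|V|^2)$ pairs are non-adjacent and have at least $0.99t$ common neighbours. So more than nine tenths of the pairs satisfy $C(x)\ne C(y)$ and $|C(x)\cap C(y)|\ge0.9t$. Thus there are three distinct cliques $C_1,C_2,C_3$ among the $C(x)$ that pairwise share at least $0.9t$ vertices.

Let $Z=C_1\cap C_2\cap C_3$. Either $C_2\cap C_3\subseteq C_1$, or a vertex outside $C_1$ is adjacent to all of $(C_1\cap C_2)\cup(C_1\cap C_3)$. In both cases $0.8t\le|Z|\le t$. Put $w=\lfloor t^{5/4}/2\rfloor$, and choose $w$ vertices in each $C_i$ outside the other two cliques. Let $f$ be the vector that is $1$ on $Z$, $-|Z|/w$ on the chosen vertices, and $0$ elsewhere. Then
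\begin{align*}
f^\top(A+(t+1)I)f&\le|Z|(|Z|+t)-6|Z|^2+\frac{|Z|^2}{w^2}\bigl(3w(w+t)+6wt\bigr)\\
&=|Z|(t-2|Z|)+o(t^2)<0,
\end{align*}
which is impossible.
\end{proof}

We also need a bound on the edges between cliques. Let $\cK$ be a family of $R$ maximal cliques, and let $V$ be a set of vertices, each in at most $p$ members of $\cK$. For distinct $C,C'\in\cK$, let $E(C,C')$ be the number of edges between $V\cap(C\setminus C')$ and $V\cap(C'\setminus C)$. Two such edges $uu'$ and $vv'$, with $u,v\in C$, span an induced quadrangle unless $v\sim u'$ or $v'\sim u$. Given $uu'$, this excludes at most $2t^2$ edges $vv'$. Each quadrangle arises from at most $4p^2$ pairs $(C,C')$, so $\sum E(E-2t^2)\le8p^2t^{6-\gamma/2}$ by (iii). By Cauchy--Schwarz,
\begin{equation}\label{eq:cross}
\sum_{C\ne C'}E(C,C')=O\bigl(pRt^{3-\gamma/4}+R^2t^2\bigr).
\end{equation}

\begin{lemma}\label{lem:heavy}
At most $t^{2-\eta/4}$ vertices of $\La$ have degree at least $t^{3/2+\eta}$.
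\end{lemma}
\begin{proof}
Suppose that the set $H$ of these vertices is larger. By Lemma \ref{lem:pack}, cocliques in $H$ have size $O(t^{1/2-\eta})$. By Tur\'an's theorem, every subset of at least $|H|/2$ vertices of $H$ induces a graph of average degree $\Omega(t^{3/2+3\eta/4})$. By Lemma \ref{lem:dense}, it contains a clique of size at least $t^{3/2+\eta/2}$. So such cliques cover half of $H$. Hence, for some $w\ge t^{3/2+\eta/2}$, the family $\cK$ of maximal cliques with size in $[w,2w)$ covers at least $t^{2-\eta/3}$ vertices.

By Lemma \ref{lem:pack}, $R=|\cK|\le2s/w$. So each member has at most $Rt=o(w)$ vertices in other members. Let $V$ be the set of vertices $x$ in exactly one member $C(x)$. Then $|V|\ge Rw/2\ge t^{2-\eta/3}/4$.

We count the paths in Lemma \ref{lem:three}. At most $R^2st^2$ of them have $u\notin C(x)$. At most $R^2\cdot Rt\cdot2w\cdot t$ have $u\in C(x)\setminus V$. By \eqref{eq:cross} with $p=1$, there are $O(wRt^{3-\gamma/4}+wR^2t^2)$ with $u\in C(x)\cap V$. Each of these numbers is $o(tR^2w^2)$, contradicting Lemma \ref{lem:three}.
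\end{proof}

Let $K_0\geq1$ be an absolute constant such that Lemma \ref{lem:cover}, applied with $5\eta$, gives a clique of size at least $t^{3/2-K_0\eta}+2$. Let $\cK_\eta$ be the family of maximal cliques of $\La$ of size at least $w=t^{3/2-K_0\eta}$. We call a vertex of $\La$ \textsl{$\eta$-ordinary} if it has degree at most $t^{3/2+5\eta}$ and lies in a member of $\cK_\eta$.

\begin{lemma}\label{lem:paths}
For almost all edges $ab$, the graph $\La=\La(ab)$ is typical and has the following properties.
\begin{enumerate}[(a)]
\item All but at most $t^{2-\eta}$ of its vertices are $\eta$-ordinary.
\item $|\cK_\eta|\lesssim t^{1/2}$.
\item There are $\lesssim t^{5-\gamma/8}$ induced paths on three $\eta$-ordinary vertices.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma \ref{lem:cover}, there are fewer than $t^{10-5\eta}$ triangles $(a,b,z)$ such that $z$ has degree at most $t^{3/2+5\eta}$ in $\La(ab)$ but is not $\eta$-ordinary there. Averaging over the edges and using Lemma \ref{lem:heavy} gives (a).

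A vertex of degree $\lesssim t^{3/2}$ lies in $\lesssim1$ members of $\cK_\eta$, by Lemma \ref{lem:pack} applied in its closed neighbourhood. By Lemma \ref{lem:heavy}, the set $H$ of vertices of degree at least $t^{3/2+12K_0\eta}$ has size at most $t^{2-3K_0\eta}$. So $t\le(w/2)^2/(2|H|)$, and Lemma \ref{lem:pack} shows that $\lesssim t^{1/2}$ members have at least $w/2$ vertices in $H$. The other members have at least $w/2$ vertices outside $H$, so their number is $\lesssim s/w\lesssim t^{1/2}$. This proves (b).

For (c), apply \eqref{eq:cross} to $\cK_\eta$ and the set $V$ of $\eta$-ordinary vertices. This gives $\sum E(C,C')\lesssim t^{7/2-\gamma/4}$. An edge in $V$ that lies in no member of $\cK_\eta$ is counted in this sum, so $\lesssim t^{5-\gamma/4}$ of the paths use such an edge. In every other path, the middle vertex lies in two members.

For $D\in\cK_\eta$, let $n_D$ be the number of vertices $u\in V\cap D$ that lie in another member, and choose such a member $C_u$. At least $n_D^2-2tn_D$ ordered pairs $(u,v)$ of these vertices satisfy $v\notin C_u$ and $u\notin C_v$. The edge $uv$ is then counted in $E(C_u,C_v)$, and it lies in $\lesssim1$ members $D$. Hence $\sum_D(n_D^2-2tn_D)\lesssim t^{7/2-\gamma/4}$. By (b) and Cauchy--Schwarz, $\sum_Dn_D\lesssim t^{2-\gamma/8}$. Each vertex of $V$ is the middle of $\lesssim t^3$ paths, and (c) follows.
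\end{proof}

We can now prove the approximate dual of the theorem of Cameron, Goethals, and Seidel.

\begin{theorem}\label{thm:stable}
Let $\G$ be a pseudo-generalized quadrangle of order $(s,t)$, with $t$ sufficiently large and $s\ge(1-\eps)t^2$, where $\eps=(t+1)^{-\gamma}$. Then all but a proportion $O(\eps)$ of the edges of $\G$ lie in cliques of size greater than $(1-\eps)(s-1)$.
\end{theorem}
\begin{proof}
By Lemma \ref{lem:dich}, it suffices to refute \eqref{eq:few}. Choose $\eta_2$ sufficiently small compared to $\gamma$, and $\eta_1$ sufficiently small compared to $\eta_2$. Fix $\La$ such that Lemma \ref{lem:paths} holds for both values. Let $V$ be the set of vertices that are both $\eta_1$-ordinary and $\eta_2$-ordinary, so $|V|\ge\lambda/2$. For $x\in V$, choose $C(x)\in\cK_{\eta_1}$ containing $x$.

We count the paths $(x,u,y)$ in Lemma \ref{lem:three}. By (c), $u$ is $\eta_2$-ordinary in only $o(t^5)$ of them. The remaining vertices $u$ form a set $U$ of size at most $t^{2-\eta_2}$. Let $d(u)$ be the number of neighbours of $u$ in $V$. Counting common neighbours of non-adjacent, and of equal or adjacent, pairs in $V$ gives
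\[\sum_{u\in\La}d(u)^2\le s^2t+s\,(t^{3/2+5\eta_1}+1)^2\le t^{5+O(\eta_1)}.\]
By Cauchy--Schwarz, there are at most $t^{7/2-\eta_2/2+O(\eta_1)}$ choices for $(x,u)$ with $u\in U$. Given $u$, there are at most $t|\cK_{\eta_1}|\le t^{3/2+O(\eta_1)}$ neighbours $y\in V$ with $u\notin C(y)$. So the total number of paths is $o(t^5)$, contradicting Lemma \ref{lem:three}.
\end{proof}

By Lemma \ref{lem:rank}, the graphs of Van Dam and Guo do have sparse edges, so the exceptional edges cannot be avoided.

\section{A cospectral mate for the quadrangle of order $(8,4)$}\label{sec:example}

Among the known orders of generalized quadrangles, Van Dam and Guo \cite{vDG} single out $(q^3,q^2)$ as the case left open: they ask whether there are non-geometric graphs of this order for infinitely many $q$. We give such a graph for $q=2$. The construction was suggested by the relation between generalized quadrangles and equiangular lines \cite{FJMPW}, and by the well-known fact that nine equiangular lines in $\mathbb C^3$ can be deformed.

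Let $\langle u,v\rangle=\sum_iu_i\bar v_i$ on $\fld_4^3$. Let $H(4,4)$ be the quadrangle on $\fld_4\times\fld_4^3\times\fld_4$ defined by the Hermitian form $u_0\bar v_4+\langle u,v\rangle+u_4\bar v_0$. Let $\G$ be the graph on its lines, where two lines are adjacent if they meet. This is the collinearity graph of a $\GQ(8,4)$, with parameters $(297,40,7,5)$.

The points not collinear with $P=(0,0,1)$ are the $(1,u,z)$ with $z+\bar z=\langle u,u\rangle$. Apart from one point collinear with $P$, a line not through $P$ consists of points
\[(1,\,u+\kappa d,\,z+\kappa\langle d,u\rangle),\qquad\kappa\in\fld_4 .\]
Here the direction $d$ is isotropic, so it has exactly one zero coordinate. Let $X_i$ be the set of such lines with $d_i=0$. Lines from different sets $X_i$ can only meet in points $(1,u,z)$. The involution $\sigma:(u_0,u,u_4)\mapsto(u_0,u,u_4+u_0)$ fixes the nine lines through $P$ and acts without fixed points on each $X_i$.

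\begin{lemma}\label{lem:balance}
Let $\{i,j,l\}=\{1,2,3\}$, $x\in X_i$, and $y\in X_j$. Then $x$ and $y$ have as many common neighbours in $X_l$ as $x$ and $\sigma y$.
\end{lemma}
\begin{proof}
We may take $(i,j,l)=(1,2,3)$. The diagonal maps on $\fld_4^3$, and the maps $(1,u,z)\mapsto(1,u+v,z+\langle u,v\rangle+\zeta)$ with $\zeta+\bar\zeta=\langle v,v\rangle$, are automorphisms that commute with $\sigma$ and preserve each $X_i$. Using them, we may assume that $x$ has the points $(1,(0,\rho,\rho),0)$ and $y$ has the points $(1,(\kappa,0,\kappa+\delta),z_0+\kappa\bar\delta)$, where $\rho,\kappa$ run over $\fld_4$ and $z_0+\bar z_0=\delta\bar\delta$.

A line of $X_3$ that joins point $\rho$ of $x$ to point $\kappa$ of $y$ or $\sigma y$ must have $\rho+\kappa=\delta$. Either $\rho=\kappa=0$, or both are non-zero and the direction is $(\kappa,\rho,0)$. In the latter case the last coordinate changes by $\rho\bar\rho=1$, so the line meets $y$ if $z_0+\kappa\bar\delta=1$, and it meets $\sigma y$ if $z_0+\kappa\bar\delta=0$.

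If $\delta\ne0$, there are two such lines. For these, $\kappa\bar\delta$ takes the two values in $\fld_4\setminus\fld_2$, so one meets $y$ and the other meets $\sigma y$. If $\delta=0$, there are three such lines, and they all meet one of $y$ and $\sigma y$. The three lines of $X_3$ through $(1,0,0)$ meet the other.
\end{proof}

Define $\G'$ on the same vertex set by making $x\in X_1$ and $y\in X_2$ adjacent when $x\sim\sigma y$ in $\G$. All other adjacencies are as in $\G$.

\begin{prop}
The graph $\G'$ is strongly regular with parameters $(297,40,7,5)$, and it is not geometric.
\end{prop}
\begin{proof}
The adjacency matrices $A$ and $A'$ commute with $\sigma$, and they agree on $\sigma$-invariant vectors. The vectors that are negated by $\sigma$ form a space $W_1\oplus W_2\oplus W_3$, where $W_i$ is supported on $X_i$. On this space $A$ has blocks $A_{ij}$, and $A'$ is obtained by negating $A_{12}$ and $A_{21}$.

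Lemma \ref{lem:balance} says that $A_{il}A_{lj}=0$ for distinct $i,j,l$. On this space, the equation $A^2=2A+35I+5J$ therefore reads
\[\sum_jA_{ij}A_{ji}=2A_{ii}+35I,\qquad A_{ii}A_{ij}+A_{ij}A_{jj}=2A_{ij}\quad(i\ne j).\]
These equations, and the vanishing of the products $A_{il}A_{lj}$, are unaffected by the change of sign. So $A'$ satisfies the same quadratic equation as $A$.

Finally, consider the lines through $(1,0,0)$. Take one from $X_1$, one from $X_2$, and two from $X_3$. In $\G'$ they induce $K_4$ minus an edge, which does not occur in the collinearity graph of a generalized quadrangle.
\end{proof}

\section{Further observations}\label{sec:end}

\subsection{Parameter sets that are ruled out}

The eigenvalue multiplicities of a pseudo-generalized quadrangle of order $(s,t)$ are integers if and only if $s+t$ divides $t^2(t^2-1)$. For any $j\ge1$, this holds for
\[s=(1+1/j)\,t^2-t,\qquad t\equiv0\!\!\pmod j,\qquad t\equiv1\!\!\pmod{j+1}.\]
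These parameters also satisfy the bound of \cite{GKMP}. By Corollary \ref{cor:higman}, each of these infinite families contains only finitely many realizable parameter sets.

More generally, Theorem \ref{thm:bose} rules out every parameter set above its threshold that is not pseudo-geometric. Theorem \ref{thm:stable} applies not only to $s=t^2$, but also to the arithmetically feasible orders $s=t^2-t$, $s=t^2-t-1$, and $s=t^2-2t$.

\subsection{Open questions}

We have not proved the exact inequality $s\le t^2$, and our constant $c$ is very small; we made no attempt to optimize it. For example, the order $(q^4+q^3-q^2,q^2)$ is not excluded. By Lemma \ref{lem:rank} and Theorem \ref{thm:stable}, a counterexample with $t$ large must have sparse edges, but only few of them. We expect that $s\le t^2$ for all large $t$. It would also be interesting to know whether, for large $t$, every non-geometric graph of order $(t^2,t)$ is obtained from a generalized quadrangle with a regular point as in \cite{vDG}.

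Finally, the construction in Section \ref{sec:example} depends on the fact that isotropic vectors in $\fld_4^3$ have a zero coordinate. The question of Van Dam and Guo on order $(q^3,q^2)$ remains open for $q>2$.

\end{document}
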